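\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bitcoin and Red Balloons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a prize can be won only by those who know about it, each of them has a
reason to keep quiet. Babaioff, Dobzinski, Oren and Zohar observed that
Bitcoin's transaction fees are prizes of this kind. For tree networks they
designed the Hybrid reward scheme, which has a constant number of seeds and a
constant expected cost, and under which iterated elimination of dominated
strategies leads the nodes to forward a transaction without creating fake
identities.

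We give a short, self-contained proof of their theorem. The original proof rests
on a long comparison of two quotients. We rescale a node's rewards so that
reaching one more layer of descendants almost preserves their sum, and the
comparison reduces to the sign of that sum, which takes one line to find. The
proof also needs slightly weaker hypotheses.
\end{abstract}

\section{Introduction}

The team that won DARPA's 2009 hunt for ten red balloons paid the people who
found the balloons, and it also paid the chains of people who had recruited
them~\cite{Pickard}. Such payments compensate a participant for bringing in her
own rivals. They also tempt her to recruit herself under a second name and be
paid twice.

Babaioff, Dobzinski, Oren and Zohar~\cite{BDOZ} found the same two pressures in
Bitcoin~\cite{Nakamoto}. The fee for a transaction goes to the node that
authorizes it, so forwarding the transaction only creates competitors. If
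forwarding is paid, a node can collect the payment several times by passing the
transaction through clones of itself. Their main result is that a cheap reward
scheme, the Hybrid scheme, overcomes both problems. The scheme takes a few lines
to describe, but its analysis depends on an inequality that takes pages to
verify. Our goal is a proof that is about as short as the description.

\subsubsection*{The Model}

We work in the model of~\cite{BDOZ}. The network is a forest of $t$ complete
$d$-ary trees with $H$ layers each. The roots, called \emph{seeds}, have depth
$1$ and hold the transaction from the start. The top $y$ layers of a tree contain
$N(y)=(d^y-1)/(d-1)$ nodes, so
\[
N(0)=0,\qquad N(y+1)=d\,N(y)+1 .
\]

The transaction travels down each tree together with a chain that lists the
identities it has passed through. A node sees the length of this chain, and
decides for each child whether to forward and how many clones of itself to
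append first. A node is \emph{aware} if it holds the transaction with a chain
short enough for the scheme to pay for it. Other nodes do not compete. One aware
node, drawn uniformly at random, becomes the authorizer, and the scheme pays the
identities on its chain. Clones collect payments but take no part in the draw.
A node's utility is its expected income.

The \emph{honest} strategy of a node always forwards to all its children and
never clones. Given a set of surviving strategies for each node, a strategy is
\emph{dominated} if another surviving strategy of the same node does at least as
well against every surviving profile of the others, and strictly better against
one of them. An \emph{elimination order} removes dominated strategies one at a
time. We say that a scheme \emph{selects honesty} if
\begin{enumerate}
\item[(a)] the honest profile survives every elimination order, and
\item[(b)] some elimination order leaves no other profile.
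\end{enumerate}
The honest profile is then the only one that survives all orders, which is how
the conclusion is worded in~\cite{BDOZ}.

\subsubsection*{Our Results}

We reprove the main theorem of~\cite{BDOZ}, along with the theorem on
almost-uniform schemes that underlies it. The precise statement is
Theorem~\ref{thm-hybrid}.

\medskip\noindent\textbf{Theorem:} If $d\ge3$ and there are at least $14$ seeds,
then the Hybrid scheme selects honesty, and its expected payment under honest
play is at most $3$.
\medskip

Here is the idea. The utility of a node $v$ is an average: each aware node
contributes the amount that $v$ would receive if that node authorized. When $v$
gives up one clone in front of a child, the subtree of the child gains a layer,
but each of its nodes is worth one payment less to $v$. We are free to apply an
increasing affine map to all these amounts, and we choose the map that sends the
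old worth of a node in the subtree to $d$ and its new worth to $1$. On this scale,
\begin{center}
$N(y)$ nodes of score $d$ are replaced by $dN(y)+1$ nodes of score $1$.
\end{center}
So the total score goes up by one, and it is shared among more nodes. Competitors
in other trees have negative scores. If there are enough of them then the total
is nonpositive, and sharing a nonpositive total more widely cannot lower the
average.

This argument replaces the central claim of~\cite{BDOZ}. That claim is proved by
clearing the denominators of two utilities, solving for the number of
competitors, bounding three sums over the children, and treating long and short
chains separately. We need none of these steps. Besides the rescaling, it helps
to give up a clone simultaneously at all the children that face the most clones,
since no descendant of score $d$ is then left to account for.

There are two small by-products. The almost-uniform schemes need six fewer
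initially aware nodes, and so we obtain the bound $t\ge14$ that is announced in
the introduction of~\cite{BDOZ}; the formal statement there assumes $t\ge15$.
Also, our proof of (a) covers rival strategies that deviate only at chain lengths
that do not occur under honest play. The comparison in~\cite{BDOZ}, which is made
against the honest profile alone, does not address these.

\subsubsection*{Related Work}

The model, the schemes and the theorems are due to Babaioff et al.~\cite{BDOZ}.
We also keep their plan: strategies are eliminated in rounds, each round secures
one more layer of competitors, a single improvement step serves for both (a) and
(b), and the shallow trees of the Hybrid scheme supply competitors for the deep
ones. What is new is the proof of the improvement step, where the difficulty
lies. We use no result of~\cite{BDOZ}, and we do not revisit their separate
impossibility theorem for dominant strategies.

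The closest later work is that of Chen and Li~\cite{CL}, who prove analogues of
(a) and (b) for a different game, in which each node chooses how much of a prize
to withhold. Their Lemma~3 already evaluates one more layer of propagation by
comparing the gain per new node with the current average. It assumes that all
descendants propagate fully and that the number of competitors is exponential in
the full depth the node could reach. The elimination in (b) has to begin with
neither guarantee, and our lemma assumes neither. More generally, studying a
ratio by subtracting a constant and examining the sign of the new numerator is a
standard device in fractional programming~\cite{Dinkelbach}.

Ersoy, Ren, Erkin and Lagendijk~\cite{Ersoy} give a Sybil-proof way of sharing
fees in $2$-connected networks. There cloning is deterred by competition between
paths to the same node, which does not arise in a tree.

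\subsubsection*{Future Research}

Babaioff et al.\ ask about other networks and about nodes with unequal processing
power. Our rescaling is fitted to the recurrence $N(y+1)=dN(y)+1$. It would be
interesting to know whether a similar score works for trees whose processing power
grows by an irregular factor from layer to layer.

\section{The Reward Schemes}

We first state the theorem on almost-uniform schemes and derive the theorem on
the Hybrid scheme from it. Subsection~\ref{sec-proof} then proves the former.

\subsection{The Building Blocks: Almost-Uniform Schemes}

Fix $\beta>0$ and an integer $1\le\mathcal H\le H$. On a chain of length
$h\le\mathcal H$, the \emph{$(\beta,\mathcal H)$-almost-uniform scheme} pays
$1+\beta(\mathcal H-h+1)$ to the authorizer and $\beta$ to every other identity.
The total is always $1+\beta\mathcal H$. Longer chains earn nothing. An
authorizer that pads its chain with clones, within the length limit, changes
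nobody's income. As in~\cite{BDOZ}, we therefore disregard cloning at the moment
of authorization.

Let $F$ be a set of trees that run this scheme. There may also be nodes outside
$F$, which either belong to other trees or are simply aware from the start. Call
a profile \emph{crowded} if
\[
|F|+\#\{\text{aware nodes outside }F\}\ \ge\ 2\beta^{-1}+7 .
\]
This property does not depend on the strategies played in $F$.

\begin{theorem}\label{thm-uniform}
Let $d\ge3$ and $|F|\ge7$. The following hold at any stage of an elimination
order.
\begin{enumerate}
\item[(a)] If all honest strategies in $F$ have survived so far, and some
surviving profile is crowded, then no honest strategy in $F$ is dominated.
\item[(b)] If all strategies in $F$ have survived so far, and every surviving
profile is crowded, then the order can be continued by removing exactly the
dishonest strategies in $F$.
\end{enumerate}
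In particular, with at least $7$ seeds and at least $2\beta^{-1}$ further nodes
that are aware from the start, the scheme selects honesty.
\end{theorem}

The last sentence is the theorem of~\cite{BDOZ} on almost-uniform schemes, with
$2\beta^{-1}$ in place of $2\beta^{-1}+6$. Taking $F$ to be the whole forest,
with no further nodes, gives the following.

\begin{corollary}
Let $d\ge3$. The $(\frac1{\mathcal H},\mathcal H)$-almost-uniform scheme pays $2$
and selects honesty if $t\ge2\mathcal H+7$. The $(1,\mathcal H)$-almost-uniform
scheme pays $\mathcal H+1$ and selects honesty if $t\ge9$.
\end{corollary}

\subsection{The Full Construction: The Hybrid Scheme}

Let $k=\lceil\log_dH\rceil$. The \emph{Hybrid scheme} runs the
$(1,k+1)$-almost-uniform scheme on a set $B$ of $7$ trees, and the
$(\frac1H,H)$-almost-uniform scheme on the set $A$ of the other $t-7$
trees.\footnote{In~\cite{BDOZ}, $\log_dH$ is treated as an integer. When it is
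not, the worst-case payment can still be kept at $2+\log_dH$ by using
$\beta=(1+\log_dH)/(1+k)\in[\frac12,1]$ on $B$. The proof is the same, since
$2\beta^{-1}+7\le11\le t$ and no payment increases.}
If $k\ge1$ then $H\ge3^{k-1}+1\ge2k$. In particular $k+1\le H$, and this is also
true when $k=0$.

\begin{theorem}\label{thm-hybrid}
Let $d\ge3$ and $t\ge14$. The Hybrid scheme selects honesty, and it never pays
more than $2+k$. Under the honest profile its expected payment is at most $3$,
and at least a $\frac{t-7}{t}$ fraction of the network is aware.
\end{theorem}

\begin{proof}
Seeds are always aware and $t\ge9$, so every profile is crowded for $B$. A
profile in which $B$ is honest is crowded for $A$, since $|A|\ge7$ and $B$ then
contains $7N(k+1)\ge7d^k\ge2H$ aware nodes. By Theorem~\ref{thm-uniform}(a), no
order ever removes an honest strategy in $B$, and therefore no order removes one
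in $A$. Applying Theorem~\ref{thm-uniform}(b) to $B$ and then to $A$ removes all
other strategies.

Under the honest profile all $(t-7)N(H)$ nodes of $A$ are aware, which gives the
stated fraction. The scheme pays $2$ if one of them authorizes, and $2+k$ if one
of the $7N(k+1)$ aware nodes of $B$ does. So the mean is at most $3$ provided
that $(t-7)N(H)\ge7(k-1)N(k+1)$. This is trivial for $k=0$. For $k\ge1$ it
follows from $t-7\ge7$ and $N(H)\ge N(2k)\ge d^{k-1}N(k+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-uniform}}\label{sec-proof}

\subsubsection{Notation for the Game}

An aware node of $F$ that occupies position $h$ in its chain has \emph{level}
$l=\mathcal H-h+1$. A node that is not aware has level $0$. By appending $c$
clones, a node of level $l\ge1$ gives a child the level $l-1-c$; appending $l-1$
or more clones is the same as not forwarding. So a \emph{move} at level $l$ is a
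vector $(y_1,\dots,y_d)\in\{0,\dots,l-1\}^d$ of levels for the children, and the
honest move is $(l-1,\dots,l-1)$. The node earns $1+\beta l$ if it authorizes,
$\beta(l-y_i)$ if the authorizer lies in the subtree rooted at its $i$th child,
and nothing otherwise.

A strategy specifies a move for each positive level that the node can have. This
is $\mathcal H$ for a seed, and any of $1,\dots,\mathcal H-j+1$ for a node of
depth $j\ge2$. Nodes of depth greater than $\mathcal H$ have nothing to decide.
The level of a node is determined by the strategies of its ancestors.

\subsubsection{The Proof Framework}

\begin{definition}
An entry of a move at level $l$ is \emph{dishonest} if it is less than $l-1$. The
\emph{rank} of a strategy is the smallest dishonest entry in any of its moves.
The honest strategy has rank $\infty$.
\end{definition}

Both parts of the theorem come from one lemma, proved in
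Subsection~\ref{sec-lemma}.

\begin{lemma}\label{lem-raise}
Let $d\ge3$ and $|F|\ge7$. Consider a crowded profile in which a node $v$ of $F$
has level $l$ and makes a move whose smallest entry is $y\le l-2$. Suppose that
all nodes of $F$, except possibly $v$ and its ancestors, play strategies of rank
at least $y$. Then $v$ strictly gains by raising all the entries $y$ of this move
to $y+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
(a) Suppose that $s$ dominates the honest strategy of a node $v$ of $F$, and take
a surviving profile against which $s$ is strictly better. In it, $v$ has a level
$l$ at which the move of $s$ is dishonest. Keep the strategies of the ancestors
of $v$, make the other nodes of $F$ honest, and give the nodes outside $F$ their
strategies from a surviving crowded profile. All these strategies survive, and
$v$ still has level $l$. Against them, Lemma~\ref{lem-raise} improves on every
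dishonest move, so the honest move is the unique best among the finitely many
moves at level $l$. Thus $s$ is strictly worse than the honest strategy, a
contradiction.

(b) Remove the dishonest strategies in $F$ in nondecreasing order of rank. When a
strategy $s$ of rank $y$, belonging to $v$, comes up, every surviving strategy in
$F$ has rank at least $y$, and every strategy of larger rank survives. Raise all
the dishonest entries $y$ of $s$ to $y+1$. The resulting strategy $s^+$ has
larger rank, so it survives. Against a surviving profile, $s^+$ is strictly
better than $s$ if their moves differ at the level of $v$, by
Lemma~\ref{lem-raise}, and otherwise the two are equally good.

It remains to see that the first case occurs. Let $l\ge y+2$ be a level at which
the moves differ. If $v$ is a seed, it always has this level. Otherwise, let its
ancestors be honest, except that its parent, at its highest level, gives $v$ the
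level $l$. These strategies have rank at least $l>y$, so they survive. Hence
$s^+$ dominates $s$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem-raise}}\label{sec-lemma}

Let $1\le z\le y+1$. A node of level at least $z$ whose strategy has rank at
least $y$ gives each child a level of at least $z-1$. By induction, if a subtree
plays only such strategies and its root has level at least $z$, then its top $z$
layers are aware. If the level is exactly $z$, no deeper node is aware.

Write $M=N(y+1)$, so that $M\ge y+1$. By the above, a child of $v$ of level $y$
roots exactly $N(y)$ aware nodes, a child of level $y+1$ roots exactly $M$, and
each tree of $F$ that does not contain $v$ has at least $M$. Count $M$ nodes in
six of these trees and only the seed in the remaining $|F|-7$. Since the profile
is crowded, at least $6M+2\beta^{-1}$ aware nodes lie outside the tree of $v$.

If authorization by an aware node $w$ would earn $v$ the amount $\beta x$, give
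$w$ the \emph{score}
\[
1+(d-1)(x-l+y+1).
\]
The average score of the aware nodes is an increasing affine function of the
utility of $v$, and it is the same function before and after the raise. So it
suffices to show that the average score increases. The scores are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
the aware node $w$ & $x$ & score\\ \hline
is $v$ itself & $l+\beta^{-1}$ & $\le dM+(d-1)\beta^{-1}$\\
lies in the subtree of a child of level $y$ & $l-y$ & $d$\\
lies in the subtree of a child of level $y+1$ & $l-y-1$ & $1$\\
lies anywhere else & $\le l-y-2$ & $\le-(d-2)$
\end{tabular}
\end{center}
The first row uses $1+(d-1)(y+1)\le dM$. The last row covers the subtrees of
children of higher level, and also the nodes outside the subtree of $v$, for
which $x=0\le l-y-2$.

Let $S$ and $n$ be the total score and the number of aware nodes before the
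raise, and let $S'$ and $n'$ be their values after it. At each raised child,
$N(y)$ nodes of score $d$ are replaced by $dN(y)+1$ nodes of score $1$, and
nothing else changes. Hence $S<S'$ and $n<n'$. After the raise, the second row is
empty, the third contains at most $dM$ nodes, and the fourth contains at least
$6M+2\beta^{-1}$. Therefore
\[
S'\ \le\ 2dM+(d-1)\beta^{-1}-(d-2)(6M+2\beta^{-1})
\ =\ (3-d)(4M+\beta^{-1})\ \le\ 0,
\]
and so $S/n<S'/n\le S'/n'$. \qed

\end{document}
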